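# The critical temperature of the directed polymer in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the directed polymer on $\mathbb Z^d$ in a standard Gaussian environment. For $d\ge3$ it has a transition from weak to strong disorder, at an inverse temperature $\beta_c$ for which no formula is known. We determine $\beta_c^2$ up to an error $O(1/d)$ as $d\to\infty$. In particular,
$$\beta_c^2=2\log 2d-(1+o(1))\sqrt{\pi/(d\log d)}.$$
We also obtain the first correction to the mean-field free energy throughout the low temperature phase, including the time constant of last passage percolation. This justifies the first order of the large-dimension expansion of Cook and Derrida. For $\beta_c^2$, we show that their tree approximations miss a term of order $(\log d)/d$.

## 1. Introduction

### 1.1. Background

This paper concerns the *directed polymer in a random environment*, a random walk reweighted by a space-time random potential. We refer to the monograph of Comets [7] for an introduction.

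Let $\omega=(\omega(l,x))_{l\ge1,\,x\in\mathbb Z^d}$ be i.i.d. standard Gaussian variables, with law $\mathbb P$. For a nearest-neighbor path $S$ starting at $0$, put $H_n(S)=\sum_{l=1}^n\omega(l,S_l)$. The partition function and its normalized version are
$$Z_n=\sum_{(S_1,\dots,S_n)}e^{\beta H_n(S)},\qquad W_n=\frac{Z_n}{\mathbb EZ_n}=(2d)^{-n}e^{-n\beta^2/2}Z_n .$$
We write $Z_n(x)$ and $W_n(x)$ for the contributions of the paths ending at $x$. By superadditivity, the *free energy* satisfies
$$F(\beta):=\lim_{n\to\infty}\frac1n\mathbb E\log Z_n=\sup_n\frac1n\mathbb E\log Z_n. \tag{1.1}$$

The martingale $W_n$ converges. Its limit is either almost surely positive (*weak disorder*) or almost surely zero (*strong disorder*). Comets and Yoshida [9] showed that there is a $\beta_c=\beta_c(d)$ with weak disorder below it and strong disorder above it. For $d\ge3$, recent work gives precise information on the weak disorder phase [15] and on the smoothness of the transition [17]. The location of the transition, however, is known only through bounds.

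- The second moment method [14, 5] gives $\beta_c\ge\beta_2$, where $\beta_2^2=\log2d+o(1)$ as $d\to\infty$. Equality was proposed in [19], but the inequality is strict [3, 4, 1].

- Evans and Derrida [13] used moments of order between $1$ and $2$. Their criterion yields $\beta_c^2\ge(2-o(1))\log d$.

- Replacing the lattice by the $2d$-ary tree gives $\beta_c\le\beta_0$ (see [7]), where
$$\beta_0:=\sqrt{2\log 2d}.$$
The tree is exactly solvable [16, 12]. For $\beta\ge\beta_0$ it is *frozen*: its free energy equals $\beta\beta_0$ and its entropy vanishes.

These bounds identify the leading order of $\beta_c$. To go further, Cook and Derrida [10] proposed an expansion around the tree. It rests on the *$n$-tree approximation*, in which lattice partition functions of length $n$ serve as the weights of a tree. These approximations give upper bounds on $F$, as proved by Comets and Vargas [8]. They ignore paths that meet again after a long separation, and the difficulty is to prove matching lower bounds.

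To our knowledge, no correction term has been established for $\beta_c$ or for the low temperature free energy. We are not even aware of a proof that $\beta_0^2-\beta_c^2\to0$. We address these questions below.

### 1.2. The critical temperature

For $\sigma>0$, let $R_\sigma=\exp(\sqrt2\,\sigma N-\sigma^2)$, where $N$ is standard Gaussian. Then
$$E\,h(R_\sigma)=\frac{e^{-\sigma^2/4}}{2\sqrt\pi\,\sigma}\int_{\mathbb R}h(e^x)\,e^{-x/2-x^2/(4\sigma^2)}\,dx. \tag{1.2}$$
At $\sigma=\beta_0$ the prefactor equals
$$\phi_d:=\frac1{4\sqrt{\pi d\log2d}}.$$
Since $\int\log(1+e^x)e^{-x/2}dx=2\pi$, we have
$$\Lambda_d:=E\log(1+R_{\beta_0})=2\pi\phi_d\,\big(1+O(1/\log d)\big).$$

**Theorem 1.1.** *As $d\to\infty$,*
$$\frac{\beta_c^2}{2}=\log2d-\Lambda_d-\frac{2\log2d}{d}-\frac1{2d}\sqrt{\frac{\log2d}{\pi}}+O\Big(\frac1d\Big). \tag{1.3}$$
*In particular, $\beta_c^2=2\log2d-(1+o(1))\sqrt{\pi/(d\log d)}$.*

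Two of the corrections in (1.3) come from loops of length two, and we group them as
$$\gamma_d:=\Lambda_d+\frac1{2d}\sqrt{\frac{\log2d}{\pi}} .$$

**Remark 1.2.** For fixed $n$, the critical point of the $n$-tree satisfies
$$\beta^2/2=\log2d-(1-1/n)\gamma_d+O_n(1/d).$$
We check this at the end of Section 3. Letting $n\to\infty$ term by term recovers (1.3), except for the term $-2\log(2d)/d$. That term comes from arbitrarily long loops.

### 1.3. The free energy and last passage percolation

For $0\le m\le1$, let
$$\psi(m):=\frac{2\,\Gamma(1-m/2)^2}{\Gamma(1-m)},$$
so that $\psi(0)=2$ and $\psi(1)=0$.

**Theorem 1.3.** *For $\beta\ge\beta_0$, put $m=\beta_0/\beta$ and $z=E\big[(1+R_{\beta_0}^{1/m})^{m-1}\big]$. As $d\to\infty$, uniformly in $\beta\ge\beta_0$,*
$$mF(\beta)=2\log2d+\log z+O(d^{-2/3}). \tag{1.4}$$
*Consequently,*
$$\frac{F(\beta)}\beta=\beta_0-\frac{\phi_d}{\beta_0}\Big(\psi(m)+O\Big(\frac1{\log d}\Big)\Big). \tag{1.5}$$

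Let $g_d=\lim_n\frac1n\mathbb E\max_SH_n(S)$ be the last passage time constant. Since $g_d\le F(\beta)/\beta\le g_d+\log(2d)/\beta$, we may let $\beta\to\infty$ in (1.5).

**Corollary 1.4.** *As $d\to\infty$,*
$$g_d=\sqrt{2\log2d}-\frac{1+O(1/\log d)}{2\sqrt{2\pi d}\,\log2d}.$$

**Remark 1.5.** The function $m\mapsto mF(\beta_0/m)$ is convex, and its derivative is the entropy $F-\beta F'$. So for fixed $m\in(0,1)$, (1.5) shows that the entropy equals $-(\psi'(m)+o(1))\phi_d$, with either one-sided derivative of $F$. As $\psi'<0$, the entropy is positive, unlike on the tree.

### 1.4. Contributions and discussions

The idea that short loops give the first correction to the tree is due to Cook and Derrida [10]. We add the following.

- First, we prove the first correction for the whole range $\beta_0\le\beta\le\infty$, with matching upper and lower bounds.

- Second, we determine $\beta_c^2$ up to $O(1/d)$. This is precise enough to show where the expansion by finite trees stops being correct.

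- Third, we give a proof of weak disorder that remains accurate this close to $\beta_c$. It treats the size-biased polymer as a pinning model.

Several of our tools are known. The spine representation comes from branching processes [18] and was applied to polymers by Birkner [2]. Its link with pinning models is used in [4, 1]. Fractional moments combined with coarse graining were developed for pinning and copolymer models in [11, 20]. Imposing a barrier on the spine goes back to Bramson [6]. The upper bound on $\beta_c$ uses a theorem of Junk and Lacoin [15], stated in Section 3.

Our results are asymptotic in $d$ and concern Gaussian disorder. They give no numerical bound in a fixed small dimension.

## 2. Proof outlines, notations and tools

### 2.1. Proof outline for Theorem 1.1

After size-biasing, the environment contains a distinguished path, the spine. We decompose any other path according to its contacts with the spine. The spine and its loops of length two contribute a factor of about
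$$\exp\big\{\theta\big((1+\theta)\beta^2/2-\log2d+\gamma_d\big)\big\}$$
per step to the moment of order $\theta$. A very long loop of length $t$ has weight about $t^{-d/2}$, and the $\theta$-th power of this is summable exactly when $\theta>2/d$. We therefore set
$$\Delta(\beta):=\Big(1+\frac2d\Big)\frac{\beta^2}2-\log2d+\gamma_d .$$
For a large constant $K$, we prove strong disorder when $\Delta(\beta)=K/d$ and weak disorder when $\Delta(\beta)=-K/d$. Solving for $\beta^2/2$ gives (1.3).

### 2.2. Proof outline for Theorem 1.3

The upper bound comes from an $n$-tree. For the lower bound, we plant a path of length $d^{7/10}$ together with the vertices obtained by exchanging two of its consecutive steps. On a barrier event, the likelihood ratio of the planted environment is at most a power of $d$. A good partition function therefore occurs under $\mathbb P$ with at least polynomially small probability. A few initial steps then give access to enough independent attempts.

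### 2.3. The spine and its loops

Throughout, $d$ is large. The letters $C,c$ denote positive constants that do not depend on $d$, $\beta$ or $K$.

Let $p_t(x)$ be the transition kernel of simple random walk, and put $p_t^*=\max_xp_t(x)$ and $\ell(t)=\min\{t,d^{9/10}\}$. In Appendix A we check that, for $n\ge1$ and $t\ge2$,
$$p_{2n}(0)\le\Big(\frac n{2d}\Big)^n,\qquad p_t^*\le d^{-\ell(t)/30},\qquad p_t^*\le\Big(\frac dt\Big)^{d/2}. \tag{2.1}$$

Fix $\sigma>0$ with
$$|\sigma^2-\beta_0^2|\le d^{-1/2}. \tag{2.2}$$
We take $\sigma=\beta$ in Sections 3 and 4, where (2.2) holds for large $d$, and $\sigma=\beta_0$ in Section 5. Put $a(l,x)=e^{\sigma\omega(l,x)-\sigma^2/2}$.

Under the law $\widetilde{\mathbb P}$, the *spine* $X$ is a simple random walk. Given $X$, the $\omega(l,x)$ are independent Gaussians with variance one and mean $\sigma\mathbf 1_{\{x=X_l\}}$. When $\sigma=\beta$, the environment up to time $n$ has density $W_n$ with respect to $\mathbb P$. Write
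$$a_l=a(l,X_l),\qquad u_l=\log(a_l/2d).$$
The $u_l$ are i.i.d. Gaussians with mean $\sigma^2/2-\log2d$ and variance $\sigma^2$.

For $j\ge i+2$, a *loop* on $[i,j]$ is a path that agrees with $X$ at times $i$ and $j$ and at no time in between. Define
$$Y_{i,j}=\sum_{\text{loops on }[i,j]}\ \prod_{i<l<j}\frac{a(l,S_l)}{a_l},\qquad A_{i,j}=Y_{i,j}\,e^{u_{i+1}+\dots+u_j}.$$
Thus $A_{i,j}$ is the total weight of these loops, and $Y_{i,j}$ is their weight relative to the spine. Integrating the environment off the spine gives
$$\widetilde{\mathbb E}\big[Y_{0,t}\mid X,(u_l)\big]\le2d\,p_t^*\,e^{-u_1-\dots-u_{t-1}},\qquad \widetilde{\mathbb E}A_{0,t}\le e^{\sigma^2}p^*_t\le5d^2p_t^*. \tag{2.3}$$

We say that a variable is *carried by* $(i,j]$ if it is a function of $X_l-X_{l-1}$ and $\omega(l,X_l+\cdot)$ for $i<l\le j$. Both $Y_{i,j}$ and $A_{i,j}$ are of this kind. Variables carried by disjoint intervals are independent under $\widetilde{\mathbb P}$.

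Abbreviate $Y_l=Y_{l-1,l+1}$. The steps $l$ and $l+1$ of $X$ are related in one of three ways.

- They are equal, with probability $1/2d$. Then $Y_l=0$.
- They are opposite, with probability $1/2d$. We call this a *reversal*. There are then $2d-1$ loops.
- They are orthogonal. There is then one loop, and $Y_l$ has the law of $R_\sigma$.

These relations are i.i.d. in $l$, so the pairs $(u_l,Y_l)$ are i.i.d.

Loops of length two can be combined freely at non-adjacent times. For $y_1,\dots,y_n\ge0$, let $\Xi_n(y)=\sum_I\prod_{l\in I}y_l$, where $I$ runs over the subsets of $\{1,\dots,n\}$ with no two adjacent elements. We have $\Xi_l=\Xi_{l-1}+y_l\Xi_{l-2}$ and $\Xi_{l-1}\le(1+y_{l-1})\Xi_{l-2}$. With $y_0=0$, this gives
$$\Xi_n(y)\ge\prod_{l=1}^n\Big(1+\frac{y_l}{1+y_{l-1}}\Big)\ge\prod_{l=1}^n\frac{1+y_l}{1+y_{l-1}y_l}. \tag{2.4}$$

### 2.4. Estimates for short loops

**Lemma 2.1.** *Under (2.2), the following hold.*

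1. *$E\sqrt{R_\sigma}\le d^{-1/2}$ and $\widetilde{\mathbb E}[\sqrt{Y_1};\text{reversal}]\le Cd^{-3/4}$. Hence $\widetilde{\mathbb E}\sqrt{Y_1}\le Cd^{-1/2}$.*
2. *For each fixed $t\ge3$, $\widetilde{\mathbb E}\sqrt{Y_{0,t}}\le C_t/d$.*
3. *$\gamma:=\widetilde{\mathbb E}\log(1+Y_1)=\gamma_d+O(1/d)$.*

*Proof.* (1) We have $E\sqrt{R_\sigma}=e^{-\sigma^2/4}$. On a reversal, $Y_1=Me^{-u_1}$ with $M=\frac1{2d}\sum_{k=1}^{2d-1}b_k$. Here the $b_k$ are independent of $u_1$, and are i.i.d. with the $\mathbb P$-law of $a(1,0)$. By Jensen's inequality, reversals contribute at most $\frac1{2d}\widetilde{\mathbb E}e^{-u_1/2}\le Cd^{-3/4}$.

(2) Let $B$ be the event that two of the first $t$ steps of $X$ are opposite. Off $B$, every loop is a rearrangement of these steps. Subadditivity of the square root bounds this contribution by $t!\,(E\sqrt{R_\sigma})^{t-1}\le t!/d$.

In general the number of loops is at most $\nu=(2d)^tp_t(X_t)$. By (2.1), $\widetilde{\mathbb E}\nu=(2d)^tp_{2t}(0)\le t^t$. Also $\widetilde{\mathbb P}(B)\le t^2/d$ and $\widetilde{\mathbb E}a_1^{-1/2}=e^{-\sigma^2/8}\le d^{-1/4}$. Jensen's inequality off the spine, followed by Cauchy–Schwarz, gives
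$$\widetilde{\mathbb E}[\sqrt{Y_{0,t}};B]\le\widetilde{\mathbb E}[\sqrt\nu;B]\,d^{-(t-1)/4}\le C_t\,d^{-1/2-(t-1)/4}\le C_t/d.$$

(3) By (1.2) and (2.2), $E\log(1+R_\sigma)=\Lambda_d(1+O(d^{-1/2}))$. So orthogonal steps contribute $\Lambda_d+O(1/d)$. For reversals, note that $\widetilde{\mathbb E}u_1^-=\sqrt{\log(2d)/\pi}+O(1)$. It remains to show that
$$\widetilde{\mathbb E}\log(1+Me^{-u_1})=\widetilde{\mathbb E}u_1^-+O(1).$$
The upper bound follows from Jensen's inequality in $M$.

For the lower bound, the variable $b_k\mathbf 1_{\{b_k\le2d\}}$ has mean $\widetilde{\mathbb P}(u_1\le0)=\frac12+o(1)$. Its second moment is $2d\,\widetilde{\mathbb E}[e^{u_1};u_1\le0]\le2d/\sigma$. By Chebyshev's inequality, $M\ge1/4$ with probability at least $1-C/\sigma$. On that event $\log(1+Me^{-u_1})\ge u_1^--\log4$. Since $\widetilde{\mathbb E}u_1^-=O(\sigma)$, the claim follows. ∎

### 2.5. Organization of the paper

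Sections 3 and 4 prove the upper and lower bounds in Theorem 1.1. Section 5 proves Theorem 1.3. Appendix A contains the random walk estimates.

## 3. Proof of the upper bound in Theorem 1.1

We use the following consequence of the tail estimate in [15].

**Theorem 3.1** (Junk and Lacoin [15]). *If $d\ge3$ and weak disorder holds at $\beta$, then $\sup_n\mathbb EW_n^p<\infty$ for every $p\in[1,1+2/d)$.*

Let $\Delta(\beta)=K/d$ and $\theta=\frac2d(1-\frac1{\log d})$. Keeping only loops of length two gives
$$W_{n+1}\ge e^{u_1+\dots+u_{n+1}}\,\Xi_n(Y_1,\dots,Y_n).$$
We have
$$\widetilde{\mathbb E}e^{\theta u_1}=\exp\big\{\theta\big((1+\theta)\beta^2/2-\log2d\big)\big\}. \tag{3.1}$$
Tilting by $e^{\theta u_l}$ shifts $u_l$ by $\theta\beta^2$, and so multiplies $Y_l$ by $\kappa=e^{-\theta\beta^2}$. By Jensen's inequality,
$$\mathbb EW_{n+1}^{1+\theta}=\widetilde{\mathbb E}W_{n+1}^\theta\ge\big(\widetilde{\mathbb E}e^{\theta u_1}\big)^{n+1}\exp\big\{\theta\,\widetilde{\mathbb E}\log\Xi_n(\kappa Y)\big\}.$$

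Now use (2.4), the bound $\log(1+sy)\ge s\log(1+y)$ for $s\in[0,1]$, and the bound $y/(1+y)\le\sqrt y$. By independence and Lemma 2.1,
$$\widetilde{\mathbb E}\log\Xi_n(\kappa Y)\ge n\kappa\gamma\big(1-\widetilde{\mathbb E}\sqrt{Y_1}\big)\ge n(\gamma_d-C/d). \tag{3.2}$$
Since $(2/d-\theta)\beta^2=O(1/d)$, we obtain
$$\liminf_{n\to\infty}\frac1n\log\mathbb EW_n^{1+\theta}\ge\theta\big(\Delta(\beta)-C/d\big).$$
This is positive for large $K$, and Theorem 3.1 then implies strong disorder. ∎

We can now verify Remark 1.2. By the criterion of [16], the phase of the $n$-tree is decided by the sign of
$$\mathbb E\sum_xW_n(x)\log W_n(x)=\widetilde{\mathbb E}\log W_n(X_n).$$
The ratio $W_n(X_n)e^{-u_1-\dots-u_n}$ lies between $\Xi_{n-1}(Y)$ and $\prod_{[i,j]\subset[0,n]}(1+Y_{i,j})$. By (3.2), Lemma 2.1 and the bound $\log(1+y)\le\sqrt y$, the displayed quantity equals $n(\beta^2/2-\log2d)+(n-1)\gamma_d+O_n(1/d)$.

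## 4. Proof of the lower bound in Theorem 1.1

In this section,
$$\Delta(\beta)=-\frac Kd,\qquad\theta=\frac2d\Big(1+\frac1{\log d}\Big),\qquad\xi=\lceil d^{5/3}\rceil .$$
We first fix a constant $t_0$, then fix $K$, and then take $d$ large. Define
$$V(i,j)=\sum_{i<l\le j}u_l+\sum_{\substack{[l,l']\subset[i,j]\\2\le l'-l\le t_0}}\log(1+Y_{l,l'}).$$
This variable is carried by $(i,j]$ and is superadditive: $V(i,l)+V(l,j)\le V(i,j)$. The paths from $(i,X_i)$ to $(j,X_j)$ whose loops all have length at most $t_0$ have total weight at most $e^{V(i,j)}$.

### 4.1. Loops of intermediate length

**Lemma 4.1.** *For $1\le t\le2\xi$, with constants independent of $t_0$,*
$$\widetilde{\mathbb P}\big(V(0,t)<-d\big)\le Ce^{-d^{1/10}},\qquad \widetilde{\mathbb P}\Big(V(0,t)<-\frac{\ell(t)\log d}{60}\Big)\le2d^{-c\min\{t,\,d^{1/10}\}}.$$

*Proof.* Put $y_l=\log(1+Y_l)$, so that $V(0,t)\ge\sum_{l\le t}u_l+\sum_{l<t}y_l$. Since $y_1^2\le C\sqrt{Y_1}$, we have $\widetilde{\mathbb E}e^{-2sy_1}\le e^{-2s\gamma+Cs^2}$ for $s\ge0$. Also
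$$\widetilde{\mathbb E}u_1+\gamma=\Delta(\beta)-\beta^2/d+O(1/d)\ge-3(\log d)/d.$$
By Cauchy–Schwarz, for $0\le s\le1$,
$$\widetilde{\mathbb E}e^{-sV(0,t)}\le2\exp\{Ct\,(s/d+s^2)\log d\}.$$
Markov's inequality with $s=d^{-9/10}$ gives the first bound. For the second, take $s=c\,\ell(t)/t$ with $c$ small. It then suffices to note that $t/d=o(\ell(t))$ and $\ell(t)^2/t\ge\min\{t,d^{1/10}\}$, uniformly for $t\le2\xi$. ∎

Put $J(t)=(dt)^{10}p_t^*$. If $t_0\ge2000$, then (2.1) gives $J(t)\le1$ for all $t>t_0$. An interval $[i,j]$ of length $t>t_0$ is called *exceptional* if one of the following holds:

- $A_{i,j}>J(t)$;
- $t\le2\xi$ and $V(i,j)<-\ell(t)(\log d)/60$.

By (2.3),
$$\widetilde{\mathbb E}[A_{0,t}^\theta;A_{0,t}>J(t)]\le J(t)^{\theta-1}\,\widetilde{\mathbb E}A_{0,t}\le5d^{-8}t^{-10}.$$
When $A_{0,t}\le J(t)$ we have $A_{0,t}^\theta\le1$, and Lemma 4.1 applies. So we can fix $t_0\ge2000$ such that
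$$\sum_{t>t_0}\widetilde{\mathbb E}\big[A_{0,t}^\theta;\,[0,t]\text{ exceptional}\big]\le d^{-3}. \tag{4.1}$$

A non-exceptional interval of length greater than $2\xi$ is called a *jump*. Jumps and exceptional intervals are called *marked*.

**Lemma 4.2.** *The paths from $(i,X_i)$ to $(j,X_j)$ with no loop on a marked interval have total weight at most $e^{V(i,j)+(j-i)/d}$.*

*Proof.* If $[l,l']$ is unmarked and has length $t>t_0$, then $t\le2\xi$. By (2.1),
$$A_{l,l'}\le d^{30-\ell(t)/30}\le d^{-3}e^{V(l,l')}.$$
By superadditivity, the paths whose loops longer than $t_0$ lie on $k$ prescribed unmarked intervals have weight at most $d^{-3k}e^{V(i,j)}$. Summing over the sets of intervals gives a factor of at most $(1+d^{-3})^{2\xi(j-i)}\le e^{(j-i)/d}$. ∎

### 4.2. Fractional moment estimates

**Lemma 4.3.** *If $K$ is large enough, then $\widetilde{\mathbb E}e^{\theta(V(0,n)+n/d)}\le e^{-n/d^2}$ for all $n\ge0$.*

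*Proof.* Tilting by $e^{\theta\sum u_l}$ shifts the $u_l$ upwards, which decreases every $Y_{l,l'}$. Hence
$$\widetilde{\mathbb E}e^{\theta V(0,n)}\le\big(\widetilde{\mathbb E}e^{\theta u_1}\big)^n\ \widetilde{\mathbb E}\prod_{[l,l']}(1+Y_{l,l'})^\theta .$$
Sort the intervals by their length $t$ and by their left endpoint modulo $t$. This gives $k_0=\sum_{t=2}^{t_0}t$ families, each consisting of independent variables. By Hölder's inequality, the last expectation is at most
$$\prod_{t=2}^{t_0}\big(\widetilde{\mathbb E}(1+Y_{0,t})^{k_0\theta}\big)^{n/k_0}.$$
For $0\le s\le1/4$ we have $(1+y)^s\le1+s\log(1+y)+Cs^2\sqrt y$. By Lemma 2.1, the product is therefore at most $\exp\{n\theta(\gamma_d+C/d)\}$. Together with (3.1), this gives
$$\widetilde{\mathbb E}e^{\theta(V(0,n)+n/d)}\le\exp\{n\theta(\Delta(\beta)+C/d)\}.$$
Take $K\ge C+1$. ∎

We next allow the endpoints to move by up to $\xi$. Let
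$$\mathcal M(i,j)=\max\big\{e^{V(i',j')+(j'-i')/d}:\ i\le i'\le j'\le j,\ \ i'-i\le\xi,\ \ j-j'\le\xi\big\}.$$

**Lemma 4.4.** *For all $n\ge0$, $\widetilde{\mathbb E}\,\mathcal M(0,n)^\theta\le Ce^{-n/d^2}$.*

*Proof.* If $V(0,i')\ge-d$ and $V(j',n)\ge-d$, then $V(i',j')\le V(0,n)+2d$. Since $e^{2d\theta}\le C$, Lemma 4.3 controls the maximum over such pairs.

For the other pairs we bound the maximum by a sum. The three variables $V(0,i')$, $V(i',j')$ and $V(j',n)$ are independent. By Lemmas 4.1 and 4.3, this sum has expectation at most $C(\xi+1)^2e^{-d^{1/10}}e^{-(n-2\xi)/d^2}$. ∎

### 4.3. Coarse graining

**Proposition 4.5.** *The sum $\mathcal S=\sum_{n\ge0}W_n(X_n)$ is finite $\widetilde{\mathbb P}$-almost surely.*

*Proof.* Consider a path ending at $(n,X_n)$. Its marked loops cut $[0,n]$ into *stretches*, possibly of length zero. We define the *skeleton* of the path as follows.

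- Each exceptional loop interval is recorded exactly.
- The endpoints of each jump are rounded inwards to multiples of $\xi$.
- The terminal time $n$ is rounded up to a multiple of $\xi$.

The skeleton also records the type of each marked interval.

A rounded jump has length $g\xi$ for some $g\ge1$. It arises from at most $\xi^2$ jumps, with lengths in $[g\xi,3g\xi]$. By (2.1), their total weight is at most
$$\bar J(g)=\xi^2(3dg\xi)^{10}\Big(\frac d{g\xi}\Big)^{d/2}.$$
By Lemma 4.2, the total weight of the paths with a given skeleton is at most
$$\xi\prod_{\text{rounded stretches }[i,j]}\mathcal M(i,j)\ \prod_{\text{exceptional type }[i,j]}A_{i,j}\mathbf 1_{\{[i,j]\text{ exceptional}\}}\ \prod_{\text{jumps}}\bar J(g).$$
The random factors are carried by disjoint intervals, so they are independent.

We apply $(\sum x_i)^\theta\le\sum x_i^\theta$ to the sum over skeletons and take expectations. By Lemma 4.4, summing over the right endpoint of a stretch gives at most $Cd^2$. If that endpoint must be a multiple of $\xi$, the sum is at most $Cd^2/\xi$. Since $\theta d/2=1+1/\log d$, we also have
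$$\sum_{g\ge1}\bar J(g)^\theta\le C\,\frac d\xi\sum_{g\ge1}g^{-1-1/\log d+10\theta}\le C\,\frac{d\log d}\xi .$$
Using (4.1), a stretch followed by a marked interval contributes a factor of at most
$$Cd^2\cdot d^{-3}+C\,\frac{d^2}\xi\cdot\frac{d\log d}\xi\le\frac12 .$$
Therefore $\widetilde{\mathbb E}\mathcal S^\theta\le C\xi^\theta d^2\sum_{k\ge0}2^{-k}<\infty$. ∎

*Proof of the lower bound in Theorem 1.1.* Decompose $W_n$ according to the last contact with the spine:
$$W_n=\sum_{j=0}^nW_j(X_j)\,B_{j,n}.$$
Here $B_{j,n}$ is the weight of the continuations that avoid the spine. Given $X$ and the environment up to time $j$, it has mean at most one. Hence, for $x>0$,
$$\widetilde{\mathbb E}[W_n;\mathcal S\le x]\le\widetilde{\mathbb E}\sum_jW_j(X_j)\,\mathbf 1\Big\{\sum_{l\le j}W_l(X_l)\le x\Big\}\le x .$$
It follows that
$$\mathbb E[W_n;W_n>x^2]=\widetilde{\mathbb P}(W_n>x^2)\le\widetilde{\mathbb P}(\mathcal S>x)+1/x .$$
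By Proposition 4.5, $(W_n)$ is uniformly integrable, so weak disorder holds. ∎

## 5. Proof of Theorem 1.3

From now on $\sigma=\beta_0$, so that $a(l,x)=e^{\beta_0\omega(l,x)}/2d$ and $u_l$ is centered under $\widetilde{\mathbb P}$. All constants are uniform in $m\in(0,1]$.

For a path $S$, let $S'_l=S_{l-1}+S_{l+1}-S_l$. This is the vertex obtained by exchanging steps $l$ and $l+1$. Set
$$R_l(S)=\frac{a(l,S_l')}{a(l,S_l)}\mathbf 1_{\{S'_l\ne S_l\}},\qquad\rho_l(S)=R_l(S)^{1/m},\qquad f_l(S)=(1+\rho_l(S))^{m-1}.$$
We omit the argument when $S=X$, and put $f_0=1$. Note that
$$0\le1-f_l\le\min\{1,\rho_l\}\le\min\{1,R_l\}. \tag{5.1}$$
In particular $1-z\le d^{-1/2}$, and $\log z=-(1-z)+O(1/d)$.

Substituting $y=e^{x/m}$ and integrating by parts gives
$$\int_{\mathbb R}\big(1-(1+e^{x/m})^{m-1}\big)e^{-x/2}dx=2(1-m)\int_0^\infty\frac{y^{-m/2}\,dy}{(1+y)^{2-m}}=\psi(m).$$
By (1.2) and (5.1), $1-z=\phi_d(\psi(m)+O(1/\log d))$. So (1.5) follows from (1.4).

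### 5.1. The upper bound

As in [8], subadditivity of $x\mapsto x^m$ gives $\mathbb EZ_{kn}^m\le(\mathbb E\sum_xZ_n(x)^m)^k$. By Jensen's inequality,
$$mF(\beta)\le\frac1n\log\mathbb E\sum_xZ_n(x)^m.$$
For each $1\le l<n$ we have $Z_n(S_n)\ge e^{\beta H_n(S)}(1+\rho_l(S))$. Therefore
$$\mathbb E\sum_xZ_n(x)^m=\sum_S\mathbb E\big[e^{\beta H_n(S)}Z_n(S_n)^{m-1}\big]\le(2d)^{2n}\,\widetilde{\mathbb E}\min_{1\le l<n}f_l .$$
The variables $v_l=1-f_l$ are i.i.d. with mean $(1-\frac1{2d})(1-z)$. By (5.1) and Lemma 2.1, $\widetilde{\mathbb P}(v_l>s)\le(ds)^{-1/2}$, so $\widetilde{\mathbb E}\min\{v_1,v_2\}\le(1+\log d)/d$. Now use
$$\max_lv_l\ge\sum_lv_l-\sum_{l<l'}\min\{v_l,v_{l'}\}$$
and take $n=\lceil d^{1/4}\rceil$. This yields
$$mF(\beta)\le2\log2d-(1-z)+O(d^{-3/4}\log d),$$
which is the upper bound in (1.4).

### 5.2. A planted environment

Put
$$L=\lceil d^{7/10}\rceil,\qquad r=\lceil\log^2d\rceil,\qquad D=2(d-r)-1 .$$
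Let $\mathcal P$ be the set of paths with $L+1$ steps that use only the first $d-r$ coordinates and have no two consecutive steps equal. For $S\in\mathcal P$, the variables $q_l(S)=a(l,S_l)f_l(S)/z$ have mean one under $\mathbb P$.

Define a law $\mathbb Q$ as follows. The path $X$ is uniform on $\mathcal P$. Given $X$, the environment has density $\prod_{l\le L}q_l(X)$ with respect to $\mathbb P$. The marginal law of the environment then has density
$$\mathcal Z=|\mathcal P|^{-1}\sum_{S\in\mathcal P}\prod_{l=1}^Lq_l(S).$$
Given $X$, the environment has density $\prod_{l\le L}(f_l/z)$ with respect to its conditional law under $\widetilde{\mathbb P}$. Under $\mathbb Q$, the pairs $(u_l,R_l)$, $l\le L$, are i.i.d. and independent of $X$.

Let $\mathcal H_i$ be generated by $X_0,\dots,X_i$ and the environment up to time $i-1$. If $\Phi\ge0$ is carried by $(i,j]\subset(0,L]$ and $0\le s\le1$, then
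$$\mathbb E_{\mathbb Q}\big[\Phi\,(f_i\cdots f_j)^{-s}\mid\mathcal H_i\big]\le2^{j-i+1}\,\widetilde{\mathbb E}\Phi. \tag{5.2}$$
Indeed, $f_l^{1-s}\le1$, each step of $X$ has conditional probability at most $1/D$, and $2d/(Dz)\le2$.

We follow the planted weight through the random walk
$$U_n=\sum_{l=1}^n\log\frac{q_l(1+\rho_l)}{D}=\sum_{l=1}^n\Big(u_l+m\log(1+\rho_l)+\log\frac{2d}{Dz}\Big).$$

**Lemma 5.1.** *The event $G=\{\max_{n\le L}U_n\le0,\ U_L\ge-1\}$ satisfies $\mathbb Q(G)\ge d^{-2}$.*

*Proof.* Write $\omega(l,X_l)=\beta_0+N_1$ and $\omega(l,X_l')=N_2$. Then $u_l=\beta_0N_1$, while $\rho_l$ and $f_l$ depend only on $N_1-N_2$. So under $\mathbb Q$, each increment of $U$ is a centered Gaussian of variance $\beta_0^2/2$ plus an independent variable.

We have $0\le m\log(1+\rho_l)\le\log(1+R_l)$, which gives $\mathbb E_{\mathbb Q}U_1^2\le C\beta_0^2$. By Hölder's inequality,
$$|\mathbb E_{\mathbb Q}u_1|\le C\beta_0(1-z)^{4/5}\le C\beta_0d^{-2/5}.$$
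The other two terms of $U_1$ have mean $O(d^{-1/2})$. Hence $|\mathbb E_{\mathbb Q}U_L|\le\beta_0\sqrt L$.

By Chebyshev's inequality, the non-Gaussian part of $U_L$ is at most $C\beta_0\sqrt L$ in absolute value with probability at least $1/2$. Conditioning on that part gives
$$\mathbb Q(-1\le U_L\le0)\ge c/(\beta_0\sqrt L).$$
If $U_L\le0$, shifting the increments cyclically to start at a maximum of $U$ makes all partial sums nonpositive. Thus $\mathbb Q(G)\ge c/(\beta_0L^{3/2})\ge d^{-2}$. ∎

### 5.3. Bounding the likelihood ratio

We collect the contributions that $U$ does not account for. For time indices in $[0,L]$, define
$$\varepsilon_{i,j}=\frac{Y_{i,j}}{f_i\cdots f_j},\qquad\varepsilon'_l=\min\{1,\rho_l\}\Big(\frac1{f_{l-1}f_{l+1}}-1\Big),\qquad\varepsilon''_l=R_{l-1}R_l .$$
Here $j-i\ge2$, with $1\le l<L$ for $\varepsilon'_l$ and $2\le l\le L$ for $\varepsilon''_l$. When $j=i+2$, we multiply $\varepsilon_{i,j}$ by the indicator of a reversal. Let $\mathcal E$ be the product of $1+\varepsilon$ over all these variables.

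**Lemma 5.2.** *There is a constant $C$ such that $\mathbb Q(\mathcal E>d^C)\le Cd^{-3}$.*

*Proof.* Take $s=1/60$. By (5.2), (2.3) and (2.1),
$$\mathbb E_{\mathbb Q}\,\varepsilon_{i,i+t}^s\le2^{t+1}(2d\,p_t^*)^s(2d)^{s^2t}\le C^td^{1-t/3600}.$$
So for a large constant $t_1$, the sum of the $\varepsilon_{i,j}$ with $j-i>t_1$ exceeds $1$ with probability at most $d^{-3}$. Otherwise these variables contribute a factor of at most $e$ to $\mathcal E$.

Each remaining variable $\varepsilon$ involves a time window $[i,j]$ of bounded length and is $\mathcal H_{j+1}$-measurable. We claim that
$$\mathbb E_{\mathbb Q}\big[\sqrt{1+\varepsilon}\mid\mathcal H_i\big]\le1+Cd^{-3/4}.$$

- For $\varepsilon_{i,j}$, this follows from (5.2) and Lemma 2.1.
- For $\varepsilon''_l$, it follows from independence and $\mathbb E_{\mathbb Q}\sqrt{R_l}\le d^{-1/2}/z$.
- For $\varepsilon_l'$, we use $\mathbb E_{\mathbb Q}f_l^{-1}\le1/z$. Independence gives $\mathbb E_{\mathbb Q}\varepsilon'_l\le Cd^{-1/2}(z^{-2}-1)\le C/d$.

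Split these variables into a bounded number $k_1$ of families, with disjoint windows in each family. By Hölder's inequality and successive conditioning,
$$\mathbb E_{\mathbb Q}\prod(1+\varepsilon)^{1/(2k_1)}\le(1+Cd^{-3/4})^L\le2 .$$
Markov's inequality finishes the proof. ∎

**Lemma 5.3.** *There is a constant $C$ such that $\mathbb Q(G\cap\{\mathcal Z>d^C\})\le Cd^{-3}$.*

*Proof.* Write $\mathcal Z=\sum_{n=0}^L\mathcal Z^{(n)}$, according to the last time $n\le L$ at which $|S_n-X_n|_1\le4$. For $l>n$, the sets $\{S_l,S_l'\}$ and $\{X_l,X_l'\}$ are disjoint, so $q_l(S)$ has conditional mean one. Given $X$ and the environment up to time $n$, the mean of $\mathcal Z^{(n)}$ is therefore at most
$$\mathcal N_n=|\mathcal P|^{-1}\sum_{S\in\mathcal P:\ |S_n-X_n|_1\le4}\ \prod_{l=1}^nq_l(S).$$

To bound $\mathcal N_n$, let $j$ be the last contact of $S$ with $X$ in $[0,n]$. We compare the factors of $S$ with those of $X$.

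- At a contact time $l<j$ that is not the endpoint of a loop, $q_l(S)=q_l$.
- At any other contact time, $q_l(S)\le q_l/f_l$.
- If $S$ makes the loop of length two through $X'_l$, then $S_l'=X_l$ and $q_l(S)=q_l\rho_l$.
- At all remaining times, $q_l(S)\le a(l,S_l)/z$.

Relative to the spine, the loop through $X_l'$ thus has weight at most $\rho_l/(f_{l-1}f_{l+1})$. The other loops on an interval $[i,i']$ have total relative weight at most $\varepsilon_{i,i'}$. Moreover,
$$1+\frac{\rho_l}{f_{l-1}f_{l+1}}\le(1+\rho_l)(1+\varepsilon_l').$$
Under the uniform law on $\mathcal P$, each initial segment with $n$ steps has probability at most $D^{-n}$. Summing over the loops gives
$$\mathcal N_n\le\mathcal E\sum_{j=0}^ne^{U_j}f_j^{-1}\,T_{j,n},\qquad T_{j,n}=(Dz)^{-(n-j)}\sum\prod_{j<l\le n}a(l,S_l).$$
The last sum is over the paths from $(j,X_j)$ that avoid the spine at times $j+1,\dots,n$ and end within distance $4$ of $X_n$.

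With $t=n-j$, (5.2) and (2.1) give
$$\mathbb E_{\mathbb Q}T_{j,n}\le2^{2t+1}(2d+1)^4p_t^*\le Cd^4.$$
Also $\mathbb E_{\mathbb Q}f_j^{-1}\le2$. Outside an event of probability $Cd^{-3}$, we thus have $T_{j,n}\le d^9$ and $f_j^{-1}\le d^4$ for all $j$ and $n$, and $\mathcal E\le d^C$ by Lemma 5.2. On $G$, these bounds imply $\max_n\mathcal N_n\le d^{C_1}$ for a constant $C_1$.

Finally, the conditional Markov inequality gives
$$\mathbb Q\big(\mathcal N_n\le d^{C_1},\ \mathcal Z^{(n)}>d^{C_1+4}\big)\le d^{-4}.$$
Summing over $n\le L$ proves the lemma. ∎

### 5.4. The lower bound

Let $Z_L'$ be the partition function restricted to paths in the first $d-r$ coordinates. Exchanging steps of $X$ at non-adjacent times gives $Z'_L\ge e^{\beta H_L(X)}\Xi_L(\rho)$. By (2.4) and the inequality $(1+\rho_{l-1}\rho_l)^m\le1+\varepsilon''_l$,
$$(Z'_L)^m\ge(2dDz)^L\,e^{U_L}/\mathcal E .$$
By Lemmas 5.1–5.3, there is a constant $C$ such that, with $\mathbb Q$-probability at least $d^{-2}/2$,
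$$\mathcal Z\le d^C\qquad\text{and}\qquad m\log Z_L'\ge x:=L\log(2dDz)-C\log d .$$
This event depends only on the environment, whose density under $\mathbb Q$ is $\mathcal Z$. Hence
$$\mathbb P(m\log Z'_L\ge x)\ge d^{-C-3}. \tag{5.3}$$

Consider the $2^r$ paths with successive steps $\pm e_{d-r+1},\dots,\pm e_d$. From their endpoints, continue using only the first $d-r$ coordinates. The resulting $2^r$ copies of $Z_L'$ use disjoint vertices, so they are independent. By (5.3) and the choice of $r$, at least one of them satisfies $m\log Z'_L\ge x$, with probability at least $1-e^{-d}$.

Select the largest copy. This choice is independent of the environment up to time $r$, so the energy of the initial segment has mean zero. On the failure event we keep a single fixed continuation and apply Cauchy–Schwarz. This gives
$$m\,\mathbb E\log Z_{r+L}\ge(1-e^{-d})\,x-\beta_0\sqrt L\,e^{-d/2}.$$
Dividing by $r+L$ and using (1.1), we conclude that
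$$mF(\beta)\ge2\log2d+\log z-O\big(d^{-7/10}\log^3d\big).$$
This is the lower bound in (1.4), and Theorem 1.3 is proved. ∎

## Appendix A. Bounds on the random walk kernel

We prove (2.1). The sequence $p_t^*$ is nonincreasing, and $p_{2n}^*=p_{2n}(0)$ by Cauchy–Schwarz.

The steps of a path that returns to $0$ at time $2n$ can be matched into opposite pairs. So there are at most $(2n-1)!!\,(2d)^n\le n^n(2d)^n$ such paths, which is the first bound. The second follows by taking $n=\lfloor\ell(t)/2\rfloor$, since then $n\ge\ell(t)/3$ and $n/2d\le d^{-1/10}$.

For the third, let $\varphi(k)=\frac1d\sum_j\cos k_j$, and let $\langle\cdot\rangle$ denote the average over $[-\pi,\pi]^d$. The distribution of $\varphi$ is symmetric, and $1-\cos k_j\ge2k_j^2/\pi^2$. Hence
$$p_{2n}(0)=2\big\langle\varphi^{2n}\mathbf 1_{\{\varphi>0\}}\big\rangle\le2\big\langle e^{-2n(1-\varphi)}\big\rangle\le2\Big(\frac{\pi d}{16n}\Big)^{d/2}.$$
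Taking $n=\lfloor t/2\rfloor\ge t/3$ gives $p_t^*\le(d/t)^{d/2}$ for large $d$. ∎
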